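\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KC}{K_{\mathbb{C}}}
\newcommand{\TC}{T_{\mathbb{C}}}
\newcommand{\Treg}{T_{\mathbb{C}}^{\mathrm{reg}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ftC}{\mathfrak{t}_{\mathbb{C}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Quant}{\mathrm{Quant}}
\newcommand{\red}{K_{\mathbb{C}}/\!\!/\mathrm{Ad}_{K}}

\begin{document}

\title{A short proof that quantization commutes unitarily with reduction for the adjoint action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a simply connected compact Lie group $K$ act on $T^{\ast}(K)$ by conjugation. Hall and Lewis showed that, when half-forms are included, a natural map from the invariant quantum states to the quantization of the symplectic quotient is unitary up to a constant. We give a short proof of their whole theorem, including the construction of the map. Unitarity is derived from Schur's lemma and the classical formulas of Weyl, and the geometry from a single determinant. No use is made of heat kernels, the Segal--Bargmann transform, Kirillov's formula, the holomorphic Peter--Weyl theorem, or Steinberg's connectedness theorem.
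\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantization, reduction, and unitarity}

A symmetry of a classical system can be removed before quantizing, by passing to the symplectic quotient, or afterward, by keeping the invariant states. For compact K\"{a}hler manifolds and sufficiently regular actions, Guillemin and Sternberg \cite{GS} found a natural linear isomorphism between the two resulting spaces. Hall and Kirwin \cite{HK} showed that this isomorphism need not respect the inner products even as $\hbar\rightarrow0$, while its analog with half-forms does so in that limit. Hall and Lewis \cite{HL} then gave an example in which the half-form map is unitary up to a constant for every $\hbar$, namely the adjoint action of a simply connected compact group $K$ on $T^{\ast}(K)\cong\KC$. Their theorem is the subject of this paper.

\subsection{Earlier work on the adjoint action}

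The proof in \cite{HL}, which is the only proof of the full theorem known to us, has a geometric part and an analytic part. Let $T$ be a maximal torus, $W$ the Weyl group, and $\sigma$ the Weyl denominator. The geometric part identifies the regular points of the quotient with an open subset of $\TC/W$ (see also \cite{HuebAdj,BLV}), using Steinberg's theorem on centralizers. It then shows that the natural map sends a holomorphic class function $F$ to $\sigma F|_{\TC}$. The analytic part is a theorem of Florentino, Mour\~{a}o, and Nunes \cite{FMN}. That theorem rests on the unitarity of Hall's Segal--Bargmann transform \cite{Hall94}, and to apply it one must identify the half-form measure with a heat kernel measure \cite{Hall02}.

Heat kernels can be avoided in the analytic part. Huebschmann \cite{HuebPW} proves a holomorphic Peter--Weyl theorem, computing the norms by Kirillov's character formula and giving a separate argument for completeness. Lempert and Sz\H{o}ke \cite[Section 11.3]{LS}, studying a different problem, evaluate the same integrals by Weyl's formulas. The shortest route through the literature is thus to combine the geometry of \cite{HL}, the holomorphic Peter--Weyl theorem, and one of these two computations.

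\subsection{The main results}

We write $\Quant(\cdot)$ for K\"{a}hler quantization with half-forms. As in \cite{HL}, to quantize $\red$ means to quantize its set of regular points. The superscript $\Ad_{K}$ denotes the invariant subspace, and $W_{-}$ the Weyl-alternating subspace. The following are the main results of \cite{HL}, with a uniqueness statement added.

\begin{theorem}
\label{main1.thm}For a suitable prequantum bundle and half-form bundle over the reduced phase space, there is an identification
\[
\Quant(\red)\cong\Quant(\TC)^{W_{-}}
\]
that is unitary up to a constant.
\end{theorem}

\begin{theorem}
\label{main2.thm}Up to a constant phase, there is exactly one map
\[
B:\Quant(\KC)^{\Ad_{K}}\rightarrow\Quant(\red)
\]
that is given locally by restricting sections and contracting half-forms with the generators of the action (Definition \ref{local.def}). It corresponds to $F\mapsto\sigma F|_{\TC}$, and a constant multiple of it is unitary.
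\end{theorem}

We shorten the route described above in three places.

\begin{enumerate}
\item One consequence of Schur's lemma (Proposition \ref{pairing.prop}) shows at once that the characters are orthogonal, that they are complete, and what their norms are. It applies to both $\KC$ and $\TC$ and replaces the holomorphic Peter--Weyl theorem.

\item One determinant, (\ref{det}), locates the regular points, gives the smooth and complex structures of the quotient, and evaluates the contraction. We never need to know that the regular points are the regular semisimple ones, so Steinberg's theorem drops out.

\item One local square root of $\sigma$ gives both the map of prequantum bundles and the map of half-forms. We can therefore define $B$ by a global formula and then factor it locally, with no study of global orientations.
\end{enumerate}

Several ingredients are borrowed, although we prove each of them here. The bundles on the quotient, the local maps, and the evaluation of the contraction by a determinant are from \cite{HL}, following \cite{HK}. The plan of comparing characters with their Weyl numerators is from \cite{FMN}, and the Gaussian integral in Section \ref{norms.sec} is done essentially as in \cite{LS}. Beyond standard facts about compact groups and holomorphic functions, the paper is self-contained.

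\section{Preliminaries}

Let $K$ be a connected, simply connected compact Lie group. Fix an $\Ad$-invariant inner product on its Lie algebra $\fk$, extended complex bilinearly to $\fk_{\mathbb{C}}$, and fix $\hbar>0$. The symbol $\doteq$ means equality up to a positive factor that depends only on these data. Haar measures on compact groups have mass one.

\subsection{The phase space}

We identify $T^{\ast}(K)$ with $K\times\fk$ by left translation, and then with the complexification $\KC$ by the polar decomposition $(x,\xi)\mapsto g=xe^{-i\xi}$. The canonical 1-form is $\theta=\langle\xi,x^{-1}dx\rangle$, the form $\omega=d\theta$ is K\"{a}hler \cite{Hall02}, and the Liouville measure is $\varepsilon\doteq dx\,d\xi$. The adjoint action becomes conjugation of $\KC$ by $K$, with momentum map $\phi(x,\xi)=\Ad_{x}\xi-\xi$. The formula for the derivative of the exponential map gives
\begin{equation}
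g^{-1}dg=e^{ia}\left(x^{-1}dx+\frac{e^{-ia}-1}{a}\,d\xi\right),\qquad a=\mathrm{ad}_{\xi}.\label{MC}
\end{equation}

Finite-dimensional representations of $K$ extend holomorphically to $\KC$, and a holomorphic function on $\KC$ that vanishes on $K$ is zero. For a measure with a positive continuous density, the square-integrable holomorphic functions form a Hilbert space $\mathcal{H}L^{2}$, in which norm convergence implies pointwise convergence.

\subsection{Roots and characters}

Let $T$ be a maximal torus, with Lie algebra $\ft$ of dimension $r$ and Weyl group $W$. Let $R^{+}\subset\ft$ be a system of positive real roots, $m$ their number, and $\delta$ half their sum. Since $K$ is simply connected, $\delta$ is (analytically) integral. For integral $\mu\in\ft$ and $z=e^{X}\in\TC$, put
\[
z^{\mu}=e^{i\langle\mu,X\rangle},\qquad A_{\mu}(z)=\sum_{w\in W}\mathrm{sign}(w)z^{w\mu}.
\]
A function $f$ is \textbf{alternating} if $f\circ w=\mathrm{sign}(w)f$ for all $w\in W$. Two examples are the \textbf{Weyl denominator} $\sigma=A_{\delta}$ and the product $p$ of the positive roots:
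\[
\sigma(e^{X})=\prod_{\alpha\in R^{+}}\left(e^{i\langle\alpha,X\rangle/2}-e^{-i\langle\alpha,X\rangle/2}\right),\qquad p(H)=\prod_{\alpha\in R^{+}}\langle\alpha,H\rangle.
\]
An alternating polynomial on $\ft$ vanishes on every root hyperplane and is therefore divisible by $p$.

The irreducible characters are an orthonormal basis for the class functions in $L^{2}(K)$. We index them by the set $\Lambda$ of strictly dominant integral elements, so that $\chi_{\lambda}$ has highest weight $\lambda-\delta$. Weyl's character and dimension formulas \cite[Chapters 10 and 12]{LieBook} read
\begin{equation}
\sigma\,\chi_{\lambda}|_{\TC}=A_{\lambda},\qquad\chi_{\lambda}(1)=p(\lambda)/p(\delta).\label{weyl}
\end{equation}
His integration formula \cite[Section 3.14]{DK} says that for $\Ad$-invariant $f\in L^{1}(\fk)$,
\begin{equation}
\int_{\fk}f(\xi)\,d\xi\doteq\int_{\ft}f(H)\,p(H)^{2}\,dH.\label{integration}
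\end{equation}

\section{The invariant quantum states}

Sections \ref{quant.sec} and \ref{char.sec} apply to every connected compact group, and in particular to $T$.

\subsection{Quantization of $\KC$\label{quant.sec}}

The prequantum bundle $L$ is the trivial Hermitian line bundle with connection $\nabla=d-i\theta/\hbar$. Let $\beta$ be a left-invariant holomorphic volume form on $\KC$ with value $\pm1$ on orthonormal bases of $\fk$. The half-form bundle $\mathcal{K}_{1/2}$ is the trivial square root of the canonical bundle, with frame $\sqrt{\beta}$ and Hermitian structure
\begin{equation}
|\sqrt{\beta}|^{2}\doteq\left|\beta\wedge\bar{\beta}/\varepsilon\right|^{1/2}.\label{halfNorm}
\end{equation}
The space $\Quant(\KC)$ consists of the square-integrable holomorphic sections of $L\otimes\mathcal{K}_{1/2}$. The following description of it is due to Hall \cite{Hall02}.

\begin{proposition}
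\label{quant.prop}The holomorphic sections of $L\otimes\mathcal{K}_{1/2}$ are the sections $\psi=Fe^{-|\xi|^{2}/(2\hbar)}\otimes\sqrt{\beta}$ with $F$ holomorphic. They satisfy
\[
\Vert\psi\Vert^{2}\doteq\int_{\KC}|F|^{2}\,d\gamma,\qquad d\gamma:=\eta(\xi)e^{-|\xi|^{2}/\hbar}\,dx\,d\xi,
\]
where $\eta$ is the $\Ad$-invariant function given on $\ft$ by
\[
\eta(H)=\prod_{\alpha\in R^{+}}\frac{\sinh\langle\alpha,H\rangle}{\langle\alpha,H\rangle}.
\]
\end{proposition}

\begin{proof}
Since $\xi$ is orthogonal to the image of $a$, pairing (\ref{MC}) with $\xi$ gives $\langle\xi,g^{-1}dg\rangle=\theta-i\langle\xi,d\xi\rangle$. Hence
\[
\nabla e^{-|\xi|^{2}/(2\hbar)}=-\frac{i}{\hbar}\langle\xi,g^{-1}dg\rangle\,e^{-|\xi|^{2}/(2\hbar)}
\]
has type $(1,0)$, so $e^{-|\xi|^{2}/(2\hbar)}$ is a holomorphic frame for $L$.

Next, $|\beta\wedge\bar{\beta}/\varepsilon|$ is a constant times the absolute determinant of (\ref{MC}), viewed as a real-linear map $\fk\oplus\fk\rightarrow\fk\oplus i\fk$. The factor $e^{ia}$ has determinant one. The other factor is block triangular, with diagonal blocks $1$ and $-(\sin a)/a$. For $\xi=H\in\ft$, the eigenvalues of $a$ are $0$ and $\pm i\langle\alpha,H\rangle$, so $\det((\sin a)/a)=\eta^{2}$.
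\end{proof}

Conjugation by $K$ preserves $\theta$, $|\xi|$, and $\beta$, so it acts on $\psi$ through $F$ alone. (This is the action generated by the quantized components of $\phi$. Indeed, each component $f$ is linear on the fibers, so its Hamiltonian vector field satisfies $\theta(X_{f})=-f$, and $i\hbar\nabla_{X_{f}}+f=i\hbar X_{f}$.) Thus $\Quant(\KC)^{\Ad_{K}}$ is the space of class functions in $\mathcal{H}L^{2}(\KC,\gamma)$.

We use primes for the corresponding objects on $\TC$, whose points we write as $z=te^{-iH}$. Thus $\beta^{\prime}$ is the invariant holomorphic $r$-form, and $d\gamma^{\prime}=e^{-|H|^{2}/\hbar}\,dt\,dH$. By definition, $\Quant(\TC)^{W_{-}}$ is the space of alternating functions in $\mathcal{H}L^{2}(\TC,\gamma^{\prime})$.

\subsection{Pairing with a character\label{char.sec}}

The basis property in the next result is known \cite{Hall94,HuebPW,AWQ}. Our proof averages over $K$, as in \cite[Lemma 3.4]{HuebPW} and in Lassalle's Gutzmer formula \cite{Lassalle}. We leave one of the two functions arbitrary, so that completeness needs no further work.

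\begin{proposition}
\label{pairing.prop}Let $\chi$ be an irreducible character, and let $F$ be a class function in $\mathcal{H}L^{2}(\KC,\gamma)$. Then $\chi\in\mathcal{H}L^{2}(\KC,\gamma)$ and
\begin{equation}
\int_{\KC}F\bar{\chi}\,d\gamma=N_{\chi}\int_{K}F\bar{\chi}\,dx,\qquad N_{\chi}:=\int_{\fk}\frac{\chi(e^{-2i\xi})}{\chi(1)}\,\eta(\xi)e^{-|\xi|^{2}/\hbar}\,d\xi.\label{pairing}
\end{equation}
Consequently, the irreducible characters are an orthogonal basis for the class functions in $\mathcal{H}L^{2}(\KC,\gamma)$, and $\Vert\chi\Vert^{2}=N_{\chi}$.
\end{proposition}

\begin{proof}
Both $\chi$ and $\eta$ grow at most exponentially in $|\xi|$, so $\chi$ is square integrable. Let $\rho$ be the unitary representation with character $\chi$. The operator $\int_{K}F(x)\rho(x)^{-1}dx$ commutes with $\rho(K)$. By Schur's lemma it is a scalar $c$, and its trace gives $c\,\chi(1)=\int_{K}F\bar{\chi}\,dx$. It follows that
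\[
\int_{K}F(xg)\rho(x)^{-1}\,dx=c\,\rho(g),
\]
for $g\in K$ by a change of variable, and then for $g\in\KC$ because both sides are holomorphic.

Take $g=e^{-i\xi}$. Then $\rho(g)$ is self-adjoint, so $\overline{\chi(xg)}=\mathrm{tr}(\rho(g)\rho(x)^{-1})$. Multiplying the last display by $\rho(g)$ and taking the trace, we get
\[
\int_{K}F(xe^{-i\xi})\,\overline{\chi(xe^{-i\xi})}\,dx=c\,\chi(e^{-2i\xi}).
\]
Integration in $\xi$ now gives (\ref{pairing}).

When $F$ is an irreducible character, (\ref{pairing}) gives orthogonality and $N_{\chi}=\Vert\chi\Vert^{2}>0$. When $F$ is orthogonal to every $\chi$, it gives $F|_{K}=0$, and so $F=0$.
\end{proof}

\subsection{Restriction to the complex torus\label{norms.sec}}

The half-form factor $\eta$ contains exactly one power of the Weyl denominator:
\begin{equation}
\eta(H)\,p(H)^{2}=2^{-m}\sigma(e^{-2iH})\,p(H).\label{cancel}
\end{equation}
In $N_{\chi}$, this $\sigma$ will cancel the denominator of the character, and the remaining $p$ will cancel the dimension.

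\begin{theorem}[Florentino, Mour\~{a}o, and Nunes]
\label{fmn.thm}The map $F\mapsto\sigma F|_{\TC}$ is a constant multiple of a unitary map from the class functions in $\mathcal{H}L^{2}(\KC,\gamma)$ onto the alternating functions in $\mathcal{H}L^{2}(\TC,\gamma^{\prime})$.
\end{theorem}

\begin{proof}
By Proposition \ref{pairing.prop} for $T$, the monomials $z^{\mu}$ are an orthogonal basis of $\mathcal{H}L^{2}(\TC,\gamma^{\prime})$. The projection of $z^{\mu}$ onto the alternating subspace is $A_{\mu}/|W|$. Here $A_{\mu}=0$ if $\mu$ lies on a wall, and otherwise $A_{\mu}=\pm A_{\lambda}$ for a unique $\lambda\in\Lambda$. So the $A_{\lambda}$, $\lambda\in\Lambda$, are an orthogonal basis of that subspace, with
\[
\Vert A_{\lambda}\Vert^{2}=|W|\int_{\ft}e^{2\langle\lambda,H\rangle-|H|^{2}/\hbar}\,dH\doteq e^{\hbar|\lambda|^{2}}.
\]

On $\KC$, we insert (\ref{integration}), (\ref{cancel}), and (\ref{weyl}) into the formula for $N_{\chi_{\lambda}}$:
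\begin{align*}
\Vert\chi_{\lambda}\Vert^{2}&\doteq\frac{1}{p(\lambda)}\int_{\ft}A_{\lambda}(e^{-2iH})\,p(H)\,e^{-|H|^{2}/\hbar}\,dH\\
&=\frac{|W|}{p(\lambda)}\int_{\ft}p(H)\,e^{2\langle\lambda,H\rangle-|H|^{2}/\hbar}\,dH\\
&=\frac{|W|\,e^{\hbar|\lambda|^{2}}}{p(\lambda)}\int_{\ft}p(H+\hbar\lambda)\,e^{-|H|^{2}/\hbar}\,dH.
\end{align*}
The second line holds because $p$ is alternating, and the third by completing the square. As a function of $\lambda\in\ft$, the last integral is an alternating polynomial of degree at most $m$. It is therefore a constant times $p(\lambda)$, and the constant is positive because $\Vert\chi_{\lambda}\Vert>0$. Hence $\Vert\chi_{\lambda}\Vert^{2}\doteq e^{\hbar|\lambda|^{2}}\doteq\Vert A_{\lambda}\Vert^{2}$.

The assignment $\chi_{\lambda}\mapsto A_{\lambda}$ thus extends to a constant multiple of a unitary map between the two spaces. By (\ref{weyl}), this map is $F\mapsto\sigma F|_{\TC}$ on finite sums of characters. Since norm convergence implies pointwise convergence in both spaces, the same formula holds for all $F$.
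\end{proof}

\section{The reduced phase space}

A point of $\phi^{-1}(0)$ is \textbf{regular} if its stabilizer in $K$ is a maximal torus. Let $Z$ be the set of regular points and put $\Treg=Z\cap\TC$. The space to be quantized is $Z/K$.

In the left trivialization of the tangent bundle of $\KC$, the generator of conjugation by $X\in\fk$ has the value $(\Ad_{g^{-1}}-1)X$ at $g$. For $z\in\TC$, let $D_{z}$ be the restriction of $\Ad_{z^{-1}}-1$ to $\ftC^{\perp}$. This space is the sum of the root spaces, so
\begin{equation}
\det D_{z}=\prod_{\alpha\in R^{+}}(z^{-\alpha}-1)(z^{\alpha}-1)=(-1)^{m}\sigma(z)^{2}.\label{det}
\end{equation}

\begin{proposition}
\label{quotient.prop}A point $z\in\TC$ is regular if and only if $\sigma(z)\neq0$ and no $w\neq1$ in $W$ fixes $z$. In particular, $\Treg$ is the complement of a proper analytic subset and is connected. Moreover, $Z$ is a submanifold of $\KC$, and the inclusion $\Treg\subset Z$ induces an isomorphism of K\"{a}hler manifolds $\Treg/W\cong Z/K$.
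\end{proposition}

\begin{proof}
Every $z\in\TC$ lies in $\phi^{-1}(0)$, and its stabilizer $S_{z}$ contains $T$. If $\sigma(z)=0$, then $z^{\alpha}=z^{-\alpha}=1$ for some root $\alpha$. The corresponding real root plane then lies in the Lie algebra of $S_{z}$, so $z$ is not regular. If $\sigma(z)\neq0$, then by (\ref{det}) the identity component of $S_{z}$ is $T$. Thus $S_{z}$ normalizes $T$, and $S_{z}/T$ is the stabilizer of $z$ in $W$. This proves the first claim.

If $\phi(x,\xi)=0$, then $x$ commutes with the torus $\overline{\exp(\mathbb{R}\xi)}$, and some maximal torus contains both \cite[Lemma 11.37]{LieBook}. The proper map
\[
q:(K/T)\times\TC\rightarrow\KC,\qquad q(yT,z)=yzy^{-1},
\]
therefore has image $\phi^{-1}(0)$, and $q^{-1}(Z)=(K/T)\times\Treg$. An element of $K$ that carries one point of $\Treg$ to another normalizes their common stabilizer $T$. So the fibers of $q$ over $Z$ are the orbits of the free action $w\cdot(yT,z)=(yw^{-1}T,w\cdot z)$. For regular $z$, the differential of $q$ at $(T,z)$ is
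\[
(X,Y)\mapsto D_{z}X+Y,\qquad X\in\ft^{\perp},\ Y\in\ftC,
\]
which is injective by (\ref{det}). By equivariance and properness, $q$ embeds $q^{-1}(Z)/W$ as the submanifold $Z$, and $Z/K=\Treg/W$.

Finally, $T_{z}Z=\ftC\oplus D_{z}\ft^{\perp}$. The second summand is the tangent space of the orbit and is a real form of $\ftC^{\perp}$. The largest complex subspace of $T_{z}Z$ is therefore $\ftC$. The reduced K\"{a}hler structure is defined by restriction to this subspace, and $\theta$ restricts to the canonical 1-form of $T^{\ast}(T)$, so the reduced structure is that of $\TC$.
\end{proof}

\section{Quantization after reduction}

\subsection{The bundles}

The form $\sigma\beta^{\prime}$ is $W$-invariant and has no zeros on $\Treg$, so it trivializes the canonical bundle of $\Treg/W$. Let $\mathcal{K}_{1/2}^{\prime}$ be the trivial square root, with frame $\sqrt{\sigma\beta^{\prime}}$. The rule (\ref{halfNorm}) gives $|\sqrt{\sigma\beta^{\prime}}|^{2}\doteq|\sigma|$.

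Let $L^{\prime}$ be the line bundle over $\Treg/W$ associated to the sign character, so that its sections are the alternating functions $f$ on $\Treg$. Equip it with
\[
|f|_{L^{\prime}}^{2}=\frac{|f|^{2}}{|\sigma|},\qquad\nabla^{\prime}f=\nabla f-\frac{d\sigma}{2\sigma}f.
\]
These formulas make sense because $|\sigma|$, $d\sigma/\sigma$, and $\theta$ are $W$-invariant.

By a \textbf{sheet} we mean a connected, simply connected open set $V\subset\Treg$ that is disjoint from $w\cdot V$ for all $w\neq1$. We identify a sheet with its image in the quotient, so that local sections of $L^{\prime}$ become functions on $V$. On each sheet there is a holomorphic function $s$ with $s^{2}=\sigma$, and
\begin{equation}
|su|_{L^{\prime}}=|u|,\qquad\nabla^{\prime}(su)=s\nabla u\label{gauge}
\end{equation}
for every smooth function $u$ on $V$. Thus $L^{\prime}$ is locally isomorphic to $L|_{V}$ as a Hermitian bundle with connection. In particular, it is a prequantum bundle.

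\subsection{The Hilbert space}

We let $\Quant(\red)$ be the space of square-integrable holomorphic sections of $L^{\prime}\otimes\mathcal{K}_{1/2}^{\prime}$.

\begin{proof}[Proof of Theorem \ref{main1.thm}]
The form $d\sigma/\sigma$ has type $(1,0)$. So by Proposition \ref{quant.prop} for $T$, the holomorphic sections are
\begin{equation}
\psi^{\prime}=\Phi\,e^{-|H|^{2}/(2\hbar)}\otimes\sqrt{\sigma\beta^{\prime}},\label{reducedSection}
\end{equation}
with $\Phi$ holomorphic and alternating on $\Treg$. The two factors of $|\sigma|$ in $|\psi^{\prime}|^{2}$ cancel, leaving $\Vert\psi^{\prime}\Vert^{2}\doteq\int_{\Treg}|\Phi|^{2}\,d\gamma^{\prime}$.

It remains to see that a square-integrable $\Phi$ extends holomorphically across the proper analytic subset $E=\TC\setminus\Treg$, which has measure zero. We recall the standard argument. Near a point of $E$, choose coordinates $(u,v)\in\mathbb{C}^{r-1}\times\mathbb{C}$ so that, for small $u$, the disk $\{u\}\times\{|v|\leq1\}$ meets $E$ only in finitely many interior points. For almost every $u$, the function $\Phi(u,\cdot)$ is square integrable, so its Laurent series at those points have no negative powers. Hence $\Phi$ agrees almost everywhere, and so everywhere off $E$, with its Cauchy integral over $|v|=1$. This integral is the extension.
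\end{proof}

\section{The map from invariant states to reduced states}

\subsection{The local maps}

Fix a sheet $V$. Then $K\cdot V\cong(K/T)\times V$, so an invariant section over $K\cdot V$ is the same thing as its restriction to $V$. Restricting to $Z$ and passing to the quotient is thus, locally, restriction to $V$.

To lower the degree of an invariant holomorphic top form $b$, we contract it with the generators of the action. Fix an orthonormal basis $X_{1},\ldots,X_{2m}$ of $\ft^{\perp}$, which is the orthogonal complement of the Lie algebra of the stabilizer at each $z\in V$. The \textbf{contraction} of $b$ is the $r$-form
\[
\tilde{b}_{z}(Y_{1},\ldots,Y_{r})=b_{z}(D_{z}X_{1},\ldots,D_{z}X_{2m},Y_{1},\ldots,Y_{r}),\qquad Y_{l}\in T_{z}Z.
\]
It vanishes when some $Y_{l}$ is tangent to the orbit, so it is a form on the quotient and can be computed with $Y_{l}\in\ftC$. Another basis, or another point of the orbit, changes it at most by a sign. By (\ref{det}), if the sign of $\beta^{\prime}$ is suitably chosen once and for all, we have
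\begin{equation}
\tilde{\beta}=\sigma^{2}\beta^{\prime}=\sigma\cdot(\sigma\beta^{\prime}).\label{contract}
\end{equation}

\begin{definition}
\label{local.def}A \textbf{local reduction map} over $V$ is a bundle map $j\otimes k$, where
\begin{enumerate}
\item $j:L|_{V}\rightarrow L^{\prime}|_{V}$ preserves the Hermitian structures and the connections, and
\item $k:\mathcal{K}_{1/2}|_{V}\rightarrow\mathcal{K}_{1/2}^{\prime}|_{V}$ is holomorphic, and $k\otimes k$ is the contraction, up to sign.
\end{enumerate}
\end{definition}

Since $V$ is connected, $j$ is unique up to a constant phase and $k$ up to a fourth root of unity. If $s^{2}=\sigma$ on $V$, then (\ref{gauge}) and (\ref{contract}) show that we may take
\[
j_{s}(u)=su,\qquad k_{s}(\sqrt{\beta})=s\sqrt{\sigma\beta^{\prime}}.
\]
These are the local maps of \cite[Sections 6.2 and 6.3]{HL}.

\subsection{The global map}

\begin{proof}[Proof of Theorem \ref{main2.thm}]
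If $F$ is a holomorphic class function on $\KC$, then $\sigma F|_{\TC}$ is alternating. By (\ref{reducedSection}), the formula
\[
B\left(Fe^{-|\xi|^{2}/(2\hbar)}\otimes\sqrt{\beta}\right)=\sigma F\,e^{-|H|^{2}/(2\hbar)}\otimes\sqrt{\sigma\beta^{\prime}}
\]
therefore defines a global holomorphic section of $L^{\prime}\otimes\mathcal{K}_{1/2}^{\prime}$. On each sheet, $B$ is restriction followed by $j_{s}\otimes k_{s}$, because $s\cdot s=\sigma$.

Any other map given by local reduction maps differs from $B$ by a constant phase on each sheet. Taking $F=1$ shows that these phases agree on overlaps. Since $\Treg$ is connected, they are all equal.

Under the identifications in Proposition \ref{quant.prop} and Theorem \ref{main1.thm}, the map $B$ is $F\mapsto\sigma F|_{\TC}$. By Theorem \ref{fmn.thm}, it carries $\Quant(\KC)^{\Ad_{K}}$ onto $\Quant(\red)$ and is unitary up to a constant.
\end{proof}

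\begin{remark}
Simple connectivity was used only to make $\delta$ integral. Theorems \ref{main1.thm} and \ref{main2.thm} therefore hold for every connected compact group with that property, such as $SO(2N)$.
\end{remark}

\end{document}
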